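# Protecting multi-qubit states with one collective unitary operation: before or after decoherence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A known quantum state can be partly protected from decoherence by unitary operations applied before and after the noise. If only one of them may be entangling, one has to decide where to place it. Gavreev *et al.* [Entropy **25**, 67 (2023)] left this question open for general noise. We study it for arbitrary pure states of $n$ qubits, each affected by the same channel. We prove that the two placements are always equally good exactly when the channel is unital, and that under amplitude damping the later placement is never worse. Among all qubit channels with entanglement fidelity above $3/4$, these are the only cases with a state-independent answer. For every other such channel, each placement beats the other on suitable states by a factor exponential in $n$. We also obtain the exact decay exponents of both optimal fidelities for Haar-random states and any qubit channel.

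## I. Introduction

Noise limits how well quantum states can be stored and transmitted. Error correction [1] counters it at the price of additional qubits, which motivates cheaper methods of error suppression [2]. When the state is known, one such method is to surround the noise by two unitary operations adapted to that state [3]. Each operation is either *individual*, meaning a product of single-qubit gates, or *collective*, meaning arbitrary. Input optimization has also been studied for entanglement sharing [5] and purification [6].

A particular problem arises when the qubits are together at only one end of the transmission, so that only one operation can be collective. Kiktenko, Mastiukova, and Fedorov [3] showed that its position is irrelevant if a single qubit is noisy. Gavreev, Kiktenko, Mastiukova, and Fedorov [4] let the noise act on all qubits and obtained the same equality for self-dual channels. For amplitude damping, their emulation favored collective post-processing. That observation concerned one two-qubit state and one four-qubit state, protected by a one-parameter family of circuits. They left the general relation open, and we know of no later solution.

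In this work, we compare the two schemes with fully optimized unitaries. First, we prove the ordering observed in Ref. [4] for every state, every number of qubits, and every damping strength. Second, we determine both fidelities for typical states up to polynomial factors. Finally, in a regime that includes all weak noise, we classify the qubit channels for which the ordering holds. It turns out to fail as soon as arbitrarily weak dephasing is added to weak amplitude damping.

Section II states the results. Section III treats unital and amplitude damping channels, and Sec. IV treats random states. Section V gives a criterion for separating the schemes, which Sec. VI uses to complete the classification. Section VII concludes.

## II. Error suppression with one collective operation

Let $n$ qubits in the pure state $\psi=|\psi\rangle\langle\psi|$ pass through $\mathcal E=\Lambda^{\otimes n}$, where $\Lambda$ is a qubit channel. With ideal pre-processing $U$ and post-processing $V$, the fidelity is $\langle\psi|V\mathcal E[U\psi U^\dagger]V^\dagger|\psi\rangle$. A collective unitary can map any unit vector to any other, so the optimal fidelities are [3]

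$$
F_{\rm ind,col}=\max_U\|\mathcal E[U\psi U^\dagger]\|,\qquad
F_{\rm col,ind}=\max_U\|\mathcal E^\dagger[U\psi U^\dagger]\|. \tag{1}
$$

Here the first subscript refers to pre-processing, $\|\cdot\|$ is the operator norm, and $\mathcal E^\dagger$ is the dual map. In Eq. (1) and below, $U$ is always individual.

We call two qubit channels *equivalent* if they differ by unitaries at the input and output. This does not affect Eq. (1), so we may choose the input and output bases of each qubit independently.

Let $\chi$ be the largest eigenvalue of the normalized Choi state of $\Lambda$, and let $\mu=\|\Lambda[\mathbb 1/2]\|$. The channel is unital exactly when $\mu=1/2$. We say that a scheme *can win exponentially* if, for some $\eta>0$ and every large $n$, there is a pure $n$-qubit state on which its fidelity is at least $e^{\eta n}$ times that of the other scheme.

**Theorem 1.** *Let $\Lambda$ be a qubit channel.*

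*(a) If $\Lambda$ is unital, then $F_{\rm col,ind}=F_{\rm ind,col}$ for all $n$ and $\psi$. Otherwise the individual-collective scheme can win exponentially.*

*(b) If $\Lambda$ is equivalent to amplitude damping, then $F_{\rm col,ind}\le F_{\rm ind,col}$ for all $n$ and $\psi$. The damping strength may even vary between qubits.*

*(c) If $\chi>\mu$, and $\Lambda$ is neither unital nor equivalent to amplitude damping, then the collective-individual scheme can win exponentially.*

The condition $\chi>\mu$ holds whenever the entanglement fidelity $F_e=\frac14\sum_k|\mathrm{Tr}K_k|^2$ exceeds $3/4$, where $K_k$ are the Kraus operators. To see this, work in the ordered eigenbasis of $\Lambda[\mathbb 1]$ and put $d=\sum_k|\langle1|K_k|1\rangle|^2$. Then $2\mu\le2-d$ and $2F_e\le1+d$, so $\mu\le3/2-F_e<F_e\le\chi$.

Some restriction on the noise is necessary in (c). Every channel that outputs a fixed state satisfies $F_{\rm col,ind}\le F_{\rm ind,col}=\mu^n$.

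**Theorem 2.** *For any qubit channel and a Haar-random $\psi$, with probability $1-O(1/n)$,*

$$
n^{-2}\le\frac{F_{\rm ind,col}}{\max(\chi,\mu)^n}\le n^3,\qquad
n^{-2}\le\frac{F_{\rm col,ind}}{\max(\chi,1/2)^n}\le n^3. \tag{2}
$$

In the proofs, $\Phi$ stands for $\Lambda$ or $\Lambda^\dagger$ applied to every qubit present. Its Kraus operators $K_k$ are taken linearly independent. The complementary map

$$
\widehat\Phi[\rho]_{kk'}=\mathrm{Tr}(K_k\rho K_{k'}^\dagger)
$$

is completely positive, and $\widehat\Phi[\psi]$ has the same nonzero eigenvalues as $\Phi[\psi]$ for pure $\psi$.

To each unit vector $\xi$ we associate the operator $A=\sum_k\bar\xi_kK_k$, and we denote the set of these operators by $\mathcal K$. For $\rho\ge0$, define

$$
L_\Phi(\rho)=\max_U\|\widehat\Phi[U\rho U^\dagger]\|=\max_{U,\;A\in\mathcal K}\mathrm{Tr}(AU\rho U^\dagger A^\dagger). \tag{3}
$$

Then $F_{\rm ind,col}=L_\Lambda(\psi)$ and $F_{\rm col,ind}=L_{\Lambda^\dagger}(\psi)$. The function $L_\Phi$ is multiplicative on tensor products, and $L_\Phi(\mathbb 1/2)=\chi$.

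## III. Ordering the schemes for unital and amplitude damping channels

A unital qubit channel is equivalent to a Pauli channel [9], which is self-dual. As in Ref. [4], this gives the equality in Theorem 1(a).

For part (b) we adapt an idea from bosonic systems. The complement of a quantum-limited amplifier equals an attenuator followed by the amplifier and a transposition [7,8]. For qubits the analogous identity acquires an extra term, and this term has a useful sign.

*Proof of Theorem 1(b).* Take $K_0=\mathrm{diag}(1,\sqrt q)$ and $K_1=\sqrt p\,|0\rangle\langle1|$, with $q=1-p$. Then

$$
\widehat\Lambda[\rho]=\begin{pmatrix}\rho_{00}+q\rho_{11}&\sqrt p\,\rho_{01}\\ \sqrt p\,\rho_{10}&p\rho_{11}\end{pmatrix},\qquad
\widehat{\Lambda^\dagger}[\rho]=\begin{pmatrix}\rho_{00}+q\rho_{11}&\sqrt{pq}\,\rho_{10}\\ \sqrt{pq}\,\rho_{01}&p\rho_{00}\end{pmatrix}.
$$

Since $\Lambda^\dagger[Y]=K_0YK_0+pY_{00}|1\rangle\langle1|$, we obtain

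$$
\big(\Lambda^\dagger[\widehat\Lambda[\rho]]\big)^\top=\widehat{\Lambda^\dagger}[\rho]+2pq\,\rho_{11}|1\rangle\langle1|. \tag{4}
$$

Both maps on the right are completely positive. We take the tensor product of Eq. (4) over the qubits, with any strengths $p_j$, and discard the additional positive terms. This gives $(\mathcal E^\dagger[\widehat{\mathcal E}[\psi]])^\top\ge\widehat{\mathcal E^\dagger}[\psi]$.

Transposition preserves the operator norm, and the unital completely positive map $\mathcal E^\dagger$ cannot increase it. Therefore

$$
\|\mathcal E^\dagger[\psi]\|=\|\widehat{\mathcal E^\dagger}[\psi]\|\le\|\widehat{\mathcal E}[\psi]\|=\|\mathcal E[\psi]\|. \tag{5}
$$

Applying this to $U\psi U^\dagger$ proves the claim. ∎

The proof is constructive. Given a collective-individual protocol with post-processing $V$, one can use $V^\dagger$ as the pre-processing and then rotate the leading output eigenvector to $|\psi\rangle$. By Eq. (5), the fidelity does not decrease.

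## IV. Protecting random states

For an $n$-qubit density matrix $\rho$, put

$$
R_\Phi(\rho)=\max\Big\{L_\Phi(\rho),\ \max_U\|\Phi[U\rho U^\dagger]\|\Big\}.
$$

**Lemma 1.** *Let $g$ be a circular complex Gaussian vector with covariance $\rho$, and let $|\psi\rangle=g/\|g\|$. With probability $1-O(1/n)$, uniformly in $\rho$,*

$$
n^{-2}R_\Phi(\rho)\le L_\Phi(\psi)\le n^3R_\Phi(\rho).
$$

*Proof.* Write $R=R_\Phi(\rho)$. Let $X_U$ be the matrix with columns $K_kUg$, so that $L_\Phi(gg^\dagger)=\max_U\|X_U\|^2$.

We use the Gaussian series bound [10, Theorem 1.5]. If a $d_1\times d_2$ matrix $X$ is linear in independent standard Gaussians, and $\|\mathbb EXX^\dagger\|$ and $\|\mathbb EX^\dagger X\|$ are at most $R$, then $\Pr(\|X\|\ge t)\le(d_1+d_2)e^{-t^2/2R}$. For each fixed $U$ this gives

$$
\Pr\big(\|X_U\|^2\ge n^2R/4\big)\le(2^n+4^n)e^{-n^2/8}.
$$

Choose a $1/(2n)$-net in ${\rm SU}(2)$ for each qubit. The product net has at most $(1+4n)^{4n}$ points. The difference of two ${\rm SU}(2)$ matrices equals its norm times an ${\rm SU}(2)$ matrix. Changing one factor of $U$ at a time therefore yields

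$$
\max_U\|X_U\|\le\max_{\rm net}\|X_U\|+\tfrac12\max_U\|X_U\|.
$$

A union bound gives $L_\Phi(gg^\dagger)\le n^2R$ with probability $1-O(1/n)$.

For the lower bound, any nonzero nonnegative Hermitian form $Y$ in $g$ is a sum of independent exponential variables. Hence

$$
\Pr(Y\le\mathbb EY/n)\le e\,\mathbb E\,e^{-nY/\mathbb EY}\le e/n. \tag{6}
$$

Fixing the unitary and the eigenvector that attain $R$ gives such a form, with $Y\le L_\Phi(gg^\dagger)$ and $\mathbb EY=R$. Finally, Eq. (6) and Markov's inequality give $1/n\le\|g\|^2\le n$ with probability $1-O(1/n)$. ∎

Theorem 2 is the case $\rho=\mathbb 1/2^n$. For amplitude damping, $\chi=1-p/2$ and $\mu=(1+p)/2$. The two schemes thus have the same typical exponent for $p\le1/2$, and they separate for $p>1/2$.

Lemma 1 also allows us to look for separations among mixed states.

**Lemma 2.** *Suppose that $\chi>\|\Phi[\mathbb 1/2]\|$ and that $L_{\Phi^\dagger}(\rho)>L_\Phi(\rho)$ for some multi-qubit state $\rho$. Then, for some $\eta>0$ and every large $n$, there is a pure $n$-qubit state with $L_{\Phi^\dagger}(\psi)\ge e^{\eta n}L_\Phi(\psi)$.*

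*Proof.* Appending a maximally mixed qubit multiplies both values of $L$ by $\chi$. It multiplies the second entry in the definition of $R_\Phi$ by the smaller number $\|\Phi[\mathbb 1/2]\|$. After appending enough such qubits, we may assume $R_\Phi(\rho)=L_\Phi(\rho)$.

Fill the $n$ qubits with as many copies of $\rho$ as possible, leaving the rest maximally mixed. For this state, $R_{\Phi^\dagger}/R_\Phi\ge L_{\Phi^\dagger}/L_\Phi$ grows exponentially. Now apply Lemma 1 to both $\Phi$ and $\Phi^\dagger$. ∎

We will need the following variant of a result of Ref. [5].

**Lemma 3.** *Let $\Lambda$ be nonunital with $\chi>1/2$. Choose orthogonal Kraus operators with $\mathrm{Tr}K_0^\dagger K_0=2\chi$. Then $\chi$ is a simple eigenvalue, and $K_0$ has two distinct nonzero singular values.*

*Proof.* Simplicity follows from $\chi>1/2$. Since $\|K_0\|\le1$ and $\mathrm{Tr}K_0^\dagger K_0>1$, the operator $K_0$ is invertible.

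If its singular values were equal, we could take $K_0\propto\mathbb 1$, and the other $K_k$ would be traceless. Every traceless $2\times2$ matrix satisfies $KK^\dagger+K^\dagger K\propto\mathbb 1$. Trace preservation would then imply unitality. ∎

In particular, every nonunital channel has $\max(\chi,\mu)>\max(F_e,1/2)$, because $F_e=\chi>1/2$ would force $K_0\propto\mathbb 1$. The Haar average of the unprotected fidelity is $(2^nF_e^n+1)/(2^n+1)$ [11]. By Theorem 2 and Markov's inequality, the individual-collective scheme therefore improves on no protection by an exponential factor, for typical states and every nonunital channel.

## V. Separating the schemes

We now perturb suitable mixed states and compare $L_\Phi$ with $L_{\Phi^\dagger}$ at second order. Define

$$
J(B)=\sum_kK_k\,\mathrm{Tr}(K_k^\dagger B),\qquad Q(B)=\sum_k|\mathrm{Tr}(K_k^\dagger B)|^2 .
$$

For $A=\sum_k\bar\xi_kK_k$ and Hermitian $H$,

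$$
\overline{(\widehat\Phi[H]\xi)_k}=\mathrm{Tr}(K_k^\dagger AH),\qquad(\widehat{\Phi^\dagger}[H]\bar\xi)_k=\mathrm{Tr}(K_k^\dagger HA). \tag{7}
$$

In particular, the eigenvalue equation $\widehat\Phi[\rho]\xi=\ell\xi$ is equivalent to $J(A\rho)=\ell A$.

Call an individual unitary $S$ a *symmetry* if $\Phi[S\cdot S^\dagger]$ equals $\Phi$ followed by a unitary conjugation. Then $\widehat\Phi[S\cdot S^\dagger]$ also equals $\widehat\Phi$ followed by a unitary conjugation. The letter $Z$ denotes a diagonal individual unitary.

A *block* is a pair $(\rho,A)$ of positive definite diagonal matrices, in suitable single-qubit bases, with two properties:

1. The maximizers $U$ in Eq. (3) are exactly the products $SZ$.
2. The top eigenvalue of $\widehat\Phi[\rho]$ is simple, and its eigenvector corresponds to a multiple of $A$.

For an operator $\Delta$ on a block with $\mathrm{Tr}(A^2\Delta)=0$, set

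$$
N(\Delta)=Q(\Delta A),\qquad M(\Delta)=\max_ZQ(AZ\Delta Z^\dagger).
$$

Tensor products of blocks are blocks, and $N$ and $M$ are multiplicative.

**Lemma 4.** *If $N(\Delta)>\max\{M(\Delta),M(\Delta^\dagger)\}$, then some state $\rho'$ satisfies $L_{\Phi^\dagger}(\rho')>L_\Phi(\rho')$.*

*Proof.* Rescale so that $L_\Phi(\rho)=1$ and $A\in\mathcal K$. For a large integer $l$ and small $\epsilon>0$, put

$$
\rho'=\rho^{\otimes l}+\epsilon H>0,\qquad H=e^{i\varphi}\Delta^{\otimes l}+e^{-i\varphi}(\Delta^\dagger)^{\otimes l}.
$$

Averaging over $\varphi$ shows that it can be chosen with $Q(HA^{\otimes l})\ge N(\Delta)^l$.

Let $\xi$ be the top eigenvector of $\widehat\Phi[\rho^{\otimes l}]$. Since $A$ and $\rho$ commute, Eq. (7) shows that $\bar\xi$ is an eigenvector of the positive matrix $\widehat{\Phi^\dagger}[\rho^{\otimes l}]$ with eigenvalue 1. The vector $\zeta=\widehat{\Phi^\dagger}[H]\bar\xi$ is orthogonal to $\bar\xi$ and has squared norm $Q(HA^{\otimes l})$. The trial vector $\bar\xi+\epsilon\zeta$ gives

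$$
L_{\Phi^\dagger}(\rho')\ge1+\epsilon^2N(\Delta)^l+O(\epsilon^3). \tag{8}
$$

We next bound $L_\Phi(\rho')$. As $\epsilon\to0$, its maximizers $U_1\otimes\cdots\otimes U_l$ approach the unperturbed ones. Near those, $\widehat\Phi[U\rho U^\dagger]$ has a simple top eigenvalue $\ell(U)$ with eigenvector $\xi_U$. The function $\Theta(U)=|\langle\xi_U|\widehat\Phi[U\Delta U^\dagger]|\xi_U\rangle|$ vanishes wherever $\ell(U)=1$, because $\mathrm{Tr}(A^2\Delta)=0$.

The Łojasiewicz inequality [12, Corollary 2.6.7] concerns continuous semialgebraic functions $f_1,f_2$ on a compact semialgebraic set. If $f_1$ vanishes wherever $f_2$ does, then $|f_1|^{l_0}\le\text{const}\cdot|f_2|$ for some integer $l_0$. We apply it to $\Theta$ and $1-\ell$ on the set $\{\ell\ge1-\delta\}$, with $\delta$ small. For $l\ge l_0$ it gives

$$
\prod_i\Theta(U_i)\le\max_i\Theta(U_i)^l\le\text{const}\cdot\Big(1-\prod_i\ell(U_i)\Big).
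$$

The zeroth- and first-order terms of the perturbed eigenvalue sum to at most $\prod_i\ell(U_i)+2\epsilon\prod_i\Theta(U_i)$. This is at most 1 for small $\epsilon$.

At an unperturbed maximizer $SZ$, Eq. (7) bounds the second-order coefficient by $Q(A^{\otimes l}ZHZ^\dagger)/\Gamma$. Here $\Gamma$ is the spectral gap of $\widehat\Phi[\rho]^{\otimes l}$, which does not depend on $l$. By continuity,

$$
L_\Phi(\rho')\le1+\frac{2\epsilon^2}{\Gamma}\big[M(\Delta)^l+M(\Delta^\dagger)^l\big]+o(\epsilon^2). \tag{9}
$$

Take $l$ large and then $\epsilon$ small. Comparing Eqs. (8) and (9) and normalizing $\rho'$ proves the lemma. ∎

**Single-qubit blocks.** Let $\Lambda$ be nonunital with $\chi>1/2$. By Lemma 3, the top eigenvalue of $\widehat\Phi[\mathbb 1+\mathbf r\cdot\boldsymbol\sigma]$ is analytic near $\mathbf r=0$ and has a nonzero gradient there. It therefore has a unique, nondegenerate maximum on every small sphere $|\mathbf r|=r$.

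At this maximum, Eq. (3) forces $\rho$ and $A^\dagger A$ to commute and to have equally ordered eigenvalues. In the singular bases of $A$ we obtain a block

$$
\rho\propto\mathrm{diag}(1,s),\qquad A=\mathrm{diag}(1,m),\qquad 0<m<1, \tag{10}
$$

for every $s<1$ close to 1. As $s\to1$, the bases tend to the singular bases of $K_0$. We refer to this limit as $s=1$.

For $\Phi=\Lambda$, write $J_{ij,i'j'}=\sum_k(K_k)_{ij}\overline{(K_k)_{i'j'}}$ in these bases, and set

$$
\begin{gathered}
a=J_{00,00},\qquad b=J_{10,10},\qquad c=J_{01,01},\qquad d=J_{11,11},\\
v=J_{00,11},\qquad w=J_{01,00},\qquad z=J_{01,10}.
\end{gathered}
$$

Trace preservation gives $a+b=c+d=1$ and $J_{10,11}=-\bar w$. The equation $J(A\rho)=\ell A$ shows that $v$ is real and that

$$
a+vms=\ell,\qquad v+dms=\ell m,\qquad J_{01,11}=-\frac{w}{ms},\qquad J_{10,00}=ms\,\bar w. \tag{11}
$$

At $s=1$ we have $\ell=2\chi>1$. Hence $v>0$ and $c-b=v(1/m-m)>0$. Both inequalities persist for $s$ close to 1. Below, $\sigma^-=|0\rangle\langle1|$ and $\sigma^+=|1\rangle\langle0|$.

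*End of the proof of Theorem 1(a).* Let $\Lambda$ be nonunital. If $\chi\le1/2$, Theorem 2 gives the claim, since $\mu>1/2$.

If $\chi>1/2$, take the blocks (10) for $\Phi=\Lambda^\dagger$, with $\Delta=\sigma^+$. As $s\to1$, we have $N(\Delta)\to c$, $M(\Delta)\to cm^2<c$, and $M(\Delta^\dagger)\to b<c$. Lemmas 4 and 2 apply. ∎

## VI. Reversing the order of the schemes

Here we prove Theorem 1(c). We take $\Phi=\Lambda$ and assume $\chi>\mu>1/2$. By Lemma 2, it suffices to satisfy the hypothesis of Lemma 4.

Associate with $\Delta$ the vector

$$
u(\Delta)=\Big(\ln\frac{N(\Delta)}{M(\Delta)},\ \ln\frac{N(\Delta)}{M(\Delta^\dagger)}\Big),
$$

which is additive under tensor products. On a block (10) with $b>0$,

$$
u(\sigma^-)=-u(\sigma^+)=(-\nu,\kappa),\qquad \nu=-\ln m^2>0,\qquad\kappa=\ln(c/b)>0.
$$

It is then enough to find an operator $\Delta$, on any block, with

$$
\kappa\,u_1(\Delta)+\nu\,u_2(\Delta)>0. \tag{12}
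$$

Indeed, Eq. (12) implies that $u(\Delta)+t(-\nu,\kappa)$ has two positive components for some rational $t$. A tensor product of copies of $\Delta$ with copies of $\sigma^-$ or $\sigma^+$ then satisfies the hypothesis of Lemma 4.

We distinguish four cases by the values of the parameters at $s=1$. They are exhaustive because $J\ge0$ implies $v^2\le ad$.

### Case 1: $w\ne0$

Since $|w|^2\le bd$, we have $b>0$. Take $s$ close to 1, and make $w>0$ by a common phase change of the input and output bases. Put

$$
\Delta=D+\epsilon(\sigma^+-m^2s\,\sigma^-),\qquad D=\mathrm{diag}(m^2,-1),
$$

so that $\mathrm{Tr}(A^2\Delta)=0$. By Eq. (11), $J(AD)_{01}=W$ and $J(AD)_{10}=msW$, where $W=w(m^2+1/s)>0$. In particular, $Q_0=Q(AD)>0$. Up to terms of order $\epsilon^2$,

$$
N(\Delta)=Q_0+2\epsilon Wms(1-m^2),\qquad M(\Delta)=Q_0,\qquad M(\Delta^\dagger)=Q_0+2\epsilon W(1-m^4s^2).
$$

At $s=1$, the coefficient of $\epsilon$ in Eq. (12) is a positive multiple of $\kappa m-\nu(1-m+m^2)$. It therefore suffices to show that $\kappa m>\nu$.

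At $s=1$, Eq. (11) gives $cm^2-b=(2\chi-1)(1-m^2)$. We also have $2\chi-1>2\mu-1\ge c-b$. Together these imply $b/c<2-m^{-2}$, and so

$$
\kappa m>-m\ln(2-m^{-2})\ge m^{-1}-m=2\sinh(\nu/2)>\nu .
$$

Thus Eq. (12) holds for $s$ close to 1 and small $\epsilon>0$.

### Case 2: $w=0$, $b>0$, and $v^2<ad$

We begin with an observation that also applies to Cases 3 and 4. If $w=0$, Eq. (11) shows that $J$ does not mix diagonal and off-diagonal matrices. The channel then commutes with conjugation by $\sigma_3$. By uniqueness of the maximizer and simplicity of the eigenvalue, all blocks (10) share the bases of $K_0$, and

$$
m=\frac{v+dms}{a+vms}. \tag{13}
$$

For $v^2<ad$, the right side is strictly increasing in $ms$. Two different values of $s$ thus give different values $\nu\ne\nu'$ with the same $\kappa$. One of the vectors $\pm(-\nu',\kappa)$ satisfies Eq. (12).

### Case 3: $w=0$, $b>0$, and $v^2=ad$

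Now $K_0=\mathrm{diag}(\sqrt a,\sqrt d)$, and all blocks (10) have $m=m_0=\sqrt{d/a}$. We construct further blocks from less mixed states.

Choose phases so that $z\ge0$, and let $C=\left(\begin{smallmatrix}c&z\\z&b\end{smallmatrix}\right)$. Up to a phase, the elements of $\mathcal K$ are

$$
A=\sqrt{1-\tau}\,K_0+\sqrt\tau\,B,\qquad B=x\sigma^-+y\sigma^+,
$$

where $(x,y)$ is the image under $C^{1/2}$ of a unit vector in the range of $C$. For $\gamma\ge0$, the singular values $\alpha_1\ge\alpha_2$ of $A$ satisfy

$$
\alpha_1^2+\alpha_2^2-2\gamma\alpha_1\alpha_2\le(1-\tau)(a+d-2\gamma v)+\tau\big(|x|^2+|y|^2+2\gamma\,\mathrm{Re}\,xy\big), \tag{14}
$$

because $\alpha_1\alpha_2\ge\mathrm{Re}\det A$.

Let $\beta(\gamma)$ be the maximum of the last bracket. We have $\beta(0)\le b+c<1<a+d$, whereas $\beta(m_0)\ge c>c-b=a+d-2m_0v$. We can therefore fix $\gamma\in(0,m_0)$ with $\beta(\gamma)=a+d-2\gamma v$. Every pair $(\alpha_1,\alpha_2)$ then lies in the ellipse

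$$
\alpha_1^2+\alpha_2^2-2\gamma\alpha_1\alpha_2\le\beta(\gamma). \tag{15}
$$

The bracket has a maximizer $B_*$ with $x,y>0$, and all its maximizers have the form $SB_*S^\dagger$ with $S$ a diagonal symmetry. For singular $C$, they are $\pm(\sqrt c\,\sigma^-+\sqrt b\,\sigma^+)$. For invertible $C$, replacing $x,y$ by their moduli neither lowers the bracket nor raises the quadratic form of $C^{-1}$. The moduli are thus fixed by the Perron eigenvector of $C\left(\begin{smallmatrix}1&\gamma\\\gamma&1\end{smallmatrix}\right)$. Equality requires $xy>0$, and also $x\bar y>0$ if $z>0$, which leaves exactly the stated freedom.

Put $A_\tau=\sqrt{1-\tau}\,K_0+\sqrt\tau\,B_*$. Its determinant decreases linearly and vanishes at some $\tau_0\in(0,1)$. For $\tau\le\tau_0$, its singular values lie on the boundary of the ellipse (15). Let $m(\tau)=\alpha_2/\alpha_1$.

For small $\tau>0$ we have $\gamma<m(\tau)<1$. By the Lagrange condition and the Perron theorem, this boundary point is the unique nonnegative maximizer of $\alpha_1^2+s\alpha_2^2$ on the ellipse, where

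$$
s=\frac{m(\tau)-\gamma}{m(\tau)[1-\gamma m(\tau)]}\in(0,1).
$$

Hence $A_\tau$ is optimal in Eq. (3) for a state with spectrum proportional to $(1,s)$.

Any other optimal $A$ saturates Eqs. (14) and (15) and has the same singular values. It therefore equals $SA_\tau S^\dagger$ up to a phase. The off-diagonal entries of $A_\tau^\dagger A_\tau$ are nonzero, so distinct conjugates have distinct leading right singular vectors. The top eigenvalue is thus simple, and we obtain a block in the singular bases of $A_\tau$.

Let $b(\tau)$ and $c(\tau)$ be the parameters in these bases. One of the operators $\sigma^\pm$ on one of the new blocks satisfies Eq. (12), unless

$$
b(\tau)=c(\tau)\,m(\tau)^{2\kappa/\nu} \tag{16}
$$

for all small $\tau>0$. Suppose that Eq. (16) holds. The singular values of $A_\tau$ are distinct on $[0,\tau_0]$, so both sides are analytic on $(0,\tau_0)$ and continuous up to $\tau_0$. It follows that $b(\tau_0)=0$.

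This means that all Kraus operators map the leading right singular vector $e_0$ of $A_{\tau_0}$ into one line. Both components of $e_0$ are nonzero. If $C$ is invertible, this is impossible, since $\sigma^+$ and $\sigma^-$ both lie in the span of the Kraus operators.

If $C$ is singular, then $K_0^{-1}B_*$ has two orthogonal eigenvectors, namely $e_0$ and the null vector of $A_{\tau_0}$. It is therefore normal, which gives $c/a=b/d$, or $(c-b)(1-b-c)=0$. Both factors are positive, so Eq. (16) cannot hold.

### Case 4: $w=0$ and $b=0$

Here $a=1$, $z=0$, and every phase gate is a symmetry. If $v^2=d$, the channel is amplitude damping, which is excluded. Thus $0<v^2<d$, which describes damping combined with dephasing.

On diagonal matrices, $J$ acts as $G=\left(\begin{smallmatrix}1&v\\v&d\end{smallmatrix}\right)$. Fix a block (10), denote its state by $\pi$, and scale it so that $L_\Lambda(\pi)=1$. Equation (13) gives $h=v/m<1$.

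On $l+1$ qubits, define diagonal matrices indexed by bit strings $x$ with Hamming weight $|x|$:

$$
\rho(x)=\frac{\pi^{\otimes(l+1)}(x)+\omega\,\delta_{x,0}}{1+\omega h^{|x|}},\qquad A(x)=m^{|x|}+\omega v^{|x|}. \tag{17}
$$

Direct substitution gives $J(A\rho)=A$.

We first show that this is a block whenever $\omega>0$ is below a constant independent of $l$. Since $\rho$ is diagonal and phase gates are symmetries, we may take $U=\bigotimes_jR_y(t_j)$ with $|t_j|\le\pi$. The top eigenvalue $\ell(t)$ is even in each $t_j$. From

$$
-\omega\,\pi^{\otimes(l+1)}\le\rho-\pi^{\otimes(l+1)}\le\omega\,|0\cdots0\rangle\langle0\cdots0|
$$

we obtain $\widehat\Lambda[U\rho U^\dagger]=X(t)+P(t)$. Here $X(t)$ is the tensor product corresponding to $\omega=0$, and $\|P(t)\|\le\omega$. Both matrices are trigonometric polynomials of degree one in each $t_j$. Their first two derivatives in $t_j$ are thus bounded in norm by 1 and $\omega$, respectively.

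The top eigenvalue of $X(t)$ is $\prod_j\ell_1(t_j)$, where $\ell_1$ has the unique nondegenerate maximum $\ell_1(0)=1$. At a maximizer of $\ell$, this product is at least $1-\omega$, so every $t_j$ is small.

Now vary one angle between $-t_j$ and $t_j$. On this segment, the gap of $X$ is bounded below and the second derivative of its top eigenvalue is bounded above by a negative constant, both uniformly in $l$. By the second-order perturbation formula, adding $P$ changes this derivative by $O(\omega)$. The constant depends only on the gap and the norm bounds above.

For small $\omega$, the function $\ell$ is therefore strictly concave and even on the segment, which forces $t_j=0$. At $t=0$, only the top eigenvalue lies near 1. It is simple and corresponds to $A$. Hence Eq. (17) defines a block.

It remains to choose $\Delta$. For a real vector $\varphi$ indexed by $l$-bit strings $y$, let

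$$
\Delta=\sigma^-\otimes\mathrm{diag}\big(m^{-|y|}\varphi(y)\big).
$$

Write $T=\mathrm{diag}(\omega h^{|y|})$ and $\|\varphi\|_G^2=\varphi^\top G^{\otimes l}\varphi$. Then

$$
N(\Delta)=c\,\|(m+vT)\varphi\|_G^2,\qquad M(\Delta)=c\,\|(1+T)\varphi\|_G^2,\qquad M(\Delta^\dagger)=0.
$$

For small $\theta>0$, set

$$
\phi=(1,-\theta),\qquad\lambda=1-\tfrac12(h^{-1}-h)v\theta,\qquad T_1=\lambda\,\mathrm{diag}(1,h).
$$

Expanding in $\theta$ gives

$$
\|\phi\|_G=1-v\theta+O(\theta^2),\qquad\|T_1^{\pm1}\phi\|_G=1-\tfrac12(h+h^{-1})v\theta+O(\theta^2).
$$

Since $h+h^{-1}>2$, we can fix $\theta$ so that $0<\lambda<1$ and $\|T_1^{\pm1}\phi\|_G<\|\phi\|_G$.

Take $\omega=\lambda^l$, so that $T=T_1^{\otimes l}$, and take $\varphi=(1-T^{-1})\phi^{\otimes l}$. Then

$$
(1+T)\varphi=(T-T^{-1})\phi^{\otimes l},\qquad(m+vT)\varphi=(m-v)\phi^{\otimes l}+(vT-mT^{-1})\phi^{\otimes l}.
$$

All terms containing $T^{\pm1}$ are exponentially small relative to $\|\phi\|_G^l$, while $m-v>0$. For large $l$, Eq. (17) is a block and $N(\Delta)>M(\Delta)$, so Lemma 4 applies. This completes the proof of Theorem 1. ∎

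## VII. Conclusion

We have compared the two optimal protection schemes that use one collective operation against identical independent qubit noise. They agree on all states exactly for unital channels. The ordering observed in Ref. [4] holds for all states under each of the three noise models considered there. For $\chi>\mu$, which includes every channel with entanglement fidelity above $3/4$, it holds for all states if and only if the channel is unital or equivalent to amplitude damping. For typical states, collective post-processing is never worse by more than a polynomial factor, whatever the qubit channel.

The exponential separations concern ratios of fidelities, which may themselves be exponentially small. The states that reverse the ordering come from a probabilistic construction, and we have not estimated their smallest size. We have also assumed ideal gates and placed no bound on the depth of the collective operation. The classification for $\chi\le\mu$ remains open.

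## References

[1] P. W. Shor, Phys. Rev. A **52**, R2493 (1995).

[2] D. Suter and G. A. Álvarez, Rev. Mod. Phys. **88**, 041001 (2016).

[3] E. O. Kiktenko, A. S. Mastiukova, and A. K. Fedorov, Opt. Eng. **59**, 061625 (2020), arXiv:1907.01971.

[4] M. A. Gavreev, E. O. Kiktenko, A. S. Mastiukova, and A. K. Fedorov, Entropy **25**, 67 (2023), arXiv:2208.04926.

[5] R. Pal, S. Bandyopadhyay, and S. Ghosh, Phys. Rev. A **90**, 052304 (2014), arXiv:1401.1388.

[6] F. Meng, J. Bao, and Y. Xiao, arXiv:2606.02990 (2026).

[7] V. Giovannetti, A. S. Holevo, and R. García-Patrón, Commun. Math. Phys. **334**, 1553 (2015), arXiv:1312.2251.

[8] A. Mari, V. Giovannetti, and A. S. Holevo, Nat. Commun. **5**, 3826 (2014), arXiv:1312.3545.

[9] C. King and M. B. Ruskai, IEEE Trans. Inf. Theory **47**, 192 (2001).

[10] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[11] M. A. Nielsen, Phys. Lett. A **303**, 249 (2002).

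[12] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, Berlin, 1998).
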